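\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\mt}{\wedge}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\begin{document}

\title[Infinite SMB algebras]{The Constraint Satisfaction Problem over infinite semilattices of Mal'cev blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite semilattices of Mal'cev blocks (SMB algebras) are known to have a tractable Constraint Satisfaction Problem. We prove the same for all $\omega$-categorical SMB algebras. Both the semilattice and the blocks may be infinite, and no assumption of finite boundedness, Ramsey property or slow orbit growth is made. For $\omega$-categorical semilattices of arbitrary finite blocks, with the meet among the constraints, we prove a dichotomy between P and NP-complete which contains the finite one. Both results rest on a structure theorem: all these templates are homomorphically equivalent to structures interpretable in the order of the rationals.
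\end{abstract}

\maketitle

\section{Introduction, history and motivation}

Our subject is the \emph{Constraint Satisfaction Problem} (CSP) over infinite domains. We take the SMB algebras studied by Markovi\'c, Mar\'oti, McKenzie and Proki\'c \cite{SMB2} and replace the assumption that they are finite by the assumption that they are $\omega$-categorical. We show that the problem stays tractable.

\subsection{History}

Feder and Vardi \cite{FV} conjectured that the CSP over a finite template is in P or NP-complete. Bulatov \cite{Budich} and Zhuk \cite{Zhdich} proved this by showing that a Taylor polymorphism implies tractability. An important step towards Bulatov's proof was the case of SMB algebras, that is, algebras which have a semilattice quotient with Mal'cev congruence classes. This case was settled in \cite{BuSMB}. The paper \cite{SMB2} repairs a gap in that proof and publishes earlier partial results, among them Mar\'oti's method of consistent maps. Recently Zhuk \cite{Zhuniv} showed that every finite Taylor template is solved by a combination of local consistency and linear equations over the integers, at a level which grows with the size of the domain.

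Polymorphisms also govern the complexity of $\omega$-categorical templates \cite{BN}. However, there are undecidable $\omega$-categorical CSPs \cite{BG}, and there are very hard ones whose polymorphisms satisfy nontrivial identities \cite{monsters}. For this reason the dichotomy conjecture of Bodirsky and Pinsker (see \cite{book}) is restricted to reducts of finitely bounded homogeneous structures, and most tractability results concern reducts of a structure which is known in advance. An example is the classification of the reducts of $(\Q;<)$ by Bodirsky and K\'ara \cite{BK}. A notable exception is that a near-unanimity polymorphism makes every $\omega$-categorical template tractable \cite{BD}.

The closest predecessor of our work is the paper of Bodirsky, Macpherson and Thapper \cite{BMT}. They proved that a semilattice polymorphism implies tractability when the number of orbits of $n$-element subsets grows subexponentially, and conjectured that $\omega$-categoricity is enough. Their method is to construct finite \emph{samples} of polynomial size and to run arc consistency on them. Bodirsky and Grzywaczyk \cite{BGr} have combined sampling with a stronger consistency algorithm for templates built from a finite set and $(\Q;<)$.

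\subsection{Motivation}

One would like to know how much of the finite theory really depends on finiteness. SMB algebras are a natural test. As explained in \cite{SMB2}, they isolate the interaction between semilattice and Mal'cev behavior, which is the main difficulty of the Dichotomy Theorem. Over an infinite domain a second difficulty is added, since the semilattice need not have a least element. Already the single relation $x>\min(y,z)$ on $\Q$ defeats local consistency (see \cite{BMT}).

We prove three theorems, which are stated precisely in Section 3.
\begin{itemize}
\item The CSP over every $\omega$-categorical SMB algebra is in P. The same holds if the blocks are finite Taylor algebras (Theorem~\ref{tract}).
\item The CSP over an $\omega$-categorical semilattice of arbitrary finite blocks, with the meet among the constraints, is in P or NP-complete (Theorem~\ref{dich}). The case of a single block is the Dichotomy Theorem.
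\item Up to homomorphic equivalence, all these templates are interpretable in $(\Q;<)$ (Theorem~\ref{struct}).
\end{itemize}
The third theorem explains the other two. The semilattice we start from may be the atomless Boolean algebra, or a structure about which nothing is known except $\omega$-categoricity. In the core of the template, only finitely many linear orders and a bounded amount of finite data remain.

Throughout, the \emph{order} of the semilattice is assumed to be part of the $\omega$-categorical structure, although the operations need not be. Thus the case of one-element blocks confirms the conjecture of \cite{BMT} for $\omega$-categorical semilattices with definable relations. We do not prove that conjecture for a semilattice polymorphism whose order destroys $\omega$-categoricity.

\subsection{Overview}

Section 2 collects the results that we quote. In Section 3 we define our templates, state the main theorems and pass to the core. The feature of the core which we exploit is that every orbit of tuples is closed under meets. Section 4, the main part of the paper, shows that such semilattices are coordinatized by chains. In Section 5 we use the coordinates to compute samples of polynomial size. In Section 6 we solve the CSP over the samples, by combining consistent maps with the theorem of \cite{Zhuniv}, and complete the proofs. Section 7 lists two open problems.

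\section{Background and Notation}

We write $[n]$ for $\{1,\dots,n\}$. Structures are relational and at most countable, and their signatures are finite.

\subsection{Universal Algebra}

A \emph{polymorphism} of a structure $\A$ is a homomorphism from a finite power of $\A$ to $\A$. An operation $d$ is \emph{Mal'cev} if $d(x,x,y)=y=d(y,x,x)$, and an operation $s$ is \emph{Siggers} if
\[s(x,y,z,x)=s(y,x,y,z).\]
If $d$ is Mal'cev, then $s(x_1,x_2,x_3,x_4)=d(x_3,x_1,x_4)$ is Siggers, since both sides of the identity are equal to $z$. We use the following standard characterizations of Taylor algebras.

\begin{thm}[\cite{BJK,MM,KMM}]\label{taylor}
A finite structure has a Siggers polymorphism iff it has a weak near-unanimity polymorphism. A finite idempotent algebra without a Siggers term operation has a subalgebra with a two-element quotient on which all operations are projections.
\end{thm}

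\subsection{CSP}

An instance of $\CSP(\A)$ consists of a finite set $V$ of variables and a set of constraints. As in \cite{SMB2}, we write a constraint as a pair $(W,R)$, where $W\subseteq V$ and $R\subseteq A^W$ is the set of assignments which satisfy a given atomic formula with the variables $W$. A \emph{partial solution} is a map from a subset of $V$ to $A$ which satisfies all constraints whose scopes lie in its domain. A \emph{solution} is a partial solution with domain $V$. Homomorphically equivalent structures have the same CSP.

\subsection{$\omega$-categorical templates}

A structure $\A$ is \emph{$\omega$-categorical} if $\Aut\A$ has finitely many orbits on $A^n$ for every $n$. Finite structures are included. This property is preserved by first-order interpretations and by naming finitely many elements. An $\omega$-categorical structure is a \emph{model-complete core} if every endomorphism agrees on each finite set with some automorphism.

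\begin{thm}[\cite{BN,cores}; see also \cite{book}]\label{omega}
Let $\A$ be $\omega$-categorical.
\begin{enumerate}
\item A countable structure maps homomorphically to $\A$ iff all its finite substructures do.
\item A relation preserved by all polymorphisms of $\A$ is primitive positive definable. Adding it to $\A$ changes $\CSP(\A)$ only up to polynomial-time equivalence.
\item $\A$ is homomorphically equivalent to a model-complete core $\B$. Every orbit of $\Aut\B$ on $B^n$ is preserved by all polymorphisms of $\B$. Adding finitely many one-element unary relations to $\B$ changes $\CSP(\B)$ only up to polynomial-time equivalence.
\end{enumerate}
\end{thm}

\subsection{Cohomological consistency}

The next notion is the cohomological consistency of \'O Conghaile \cite{OC}.

\begin{df}\label{famdef}
Let $P$ be an instance over a finite structure. An \emph{$\ell$-weighting} is a collection of functions $\mu_W$, one for each $W\subseteq V$ with $|W|\le\ell$, from the partial solutions with domain $W$ to $\Z$, such that $\mu_\emptyset(\emptyset)=1$ and
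\[\mu_{W'}(h')=\sum_{h|_{W'}=h'}\mu_W(h)\qquad\text{for }W'\subseteq W.\]
It is \emph{concentrated at} $h$ if $\mu_{\dom h}$ is $1$ at $h$ and $0$ elsewhere.

An \emph{$\ell$-family} is a nonempty set $\HH$ of partial solutions on at most $\ell$ variables, closed under restrictions, such that for each $h\in\HH$ some $\ell$-weighting is concentrated at $h$ and vanishes outside $\HH$.
\end{df}

The displayed equation shows that every $h\in\HH$ extends, inside $\HH$, to every larger set of at most $\ell$ variables. The restrictions of a solution form an $\ell$-family.

A union of $\ell$-families is an $\ell$-family, so if there is one, there is a largest one. It is found by starting from all partial solutions on at most $\ell$ variables and deleting those which violate the definition. Each test is a system of linear equations over $\Z$. For fixed $\ell$ the running time is therefore polynomial in the size of the instance \emph{and} of the template.

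\begin{lm}\label{condition}
Let $\HH$ be an $(\ell+1)$-family which contains the map $\{x\mapsto a\}$. Then
\[\HH_{x,a}=\{h: |\dom h|\le\ell\text{ and }h\cup\{x\mapsto a\}\in\HH\}\]
is an $\ell$-family.
\end{lm}

\begin{proof}
This set is nonempty and closed under restrictions. Given $h\in\HH_{x,a}$, take an $(\ell+1)$-weighting $\mu$ which is concentrated at $h\cup\{x\mapsto a\}$ and vanishes outside $\HH$. Put $\mu'_W(g)=\mu_{W\cup\{x\}}(g\cup\{x\mapsto a\})$ if $g\cup\{x\mapsto a\}$ is a partial solution, and $\mu'_W(g)=0$ otherwise. The equations for $\mu'$ are among those for $\mu$, and $\mu'_\emptyset(\emptyset)=\mu_{\{x\}}(\{x\mapsto a\})=1$. Clearly $\mu'$ is concentrated at $h$ and vanishes outside $\HH_{x,a}$.
\end{proof}

\begin{thm}[Zhuk \cite{Zhuniv}, Theorem 1.1 and Corollary 1.3]\label{zhuk}
For every finite structure $\F$ with a Siggers polymorphism there is an $\ell$ such that every instance of $\CSP(\F)$ which has an $\ell$-family has a solution.
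\end{thm}

Levels are counted differently in \cite{Zhuniv}, so we explain the translation. Theorem 1.1 there says that the algorithm $\mathrm{Singl}(\mathrm{AC}+\mathrm{AIP}^k)$ solves $\CSP(\F)$ for $k=\lfloor|F|/2\rfloor$ if $\F$ has a weak near-unanimity polymorphism. This algorithm deletes a value $a$ of a variable $x$ if, after setting $x=a$ and enforcing arc consistency, the affine integer relaxation on sets of $k$ variables and constraints is infeasible. It accepts if no list of values becomes empty.

We may assume $|F|\ge2$. Let $r$ bound the arities and let $\HH$ be an $(rk+1)$-family. If $\{x\mapsto a\}\in\HH$, then the values which occur in $\HH_{x,a}$ form arc consistent lists, and any $rk$-weighting which vanishes outside $\HH_{x,a}$ solves the relaxation on those lists. By induction, no value which occurs in $\HH$ is ever deleted. So $\ell=rk+1$ works.

\section{Infinite semilattices of blocks}

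Recall from \cite{SMB2} that an \emph{SMB algebra} is an idempotent algebra $(A;\cdot,d)$ with a congruence $\sim$ such that $(A;\cdot)/{\sim}$ is a semilattice, while on each $\sim$-class the operation $\cdot$ is the first projection and $d$ is Mal'cev. It is convenient to separate the roles of the two operations.

\begin{df}\label{blockdef}
A \emph{block decomposition} of a structure $\A$ consists of a map $\sigma$ from $A$ onto a meet-semilattice and a binary polymorphism $\cdot$ of $\A$ such that
\begin{enumerate}
\item $\sigma(a\cdot b)=\sigma(a)\mt\sigma(b)$ for all $a,b\in A$, and
\item $a\cdot b=a$ whenever $\sigma(a)=\sigma(b)$.
\end{enumerate}
The fibers of $\sigma$ are the \emph{blocks}. An operation is \emph{Mal'cev} (\emph{Siggers}) \emph{on a block} if it preserves the block and its restriction is Mal'cev (Siggers). By $\A^\sigma$ we denote the expansion of $\A$ by the relation
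\[M=\{(a,b,c):\sigma(a)\mt\sigma(b)=\sigma(c)\}.\]
The decomposition is \emph{$\omega$-categorical} if $\A^\sigma$ is. An $\omega$-categorical decomposition is \emph{admissible} if all blocks are finite, or some polymorphism of $\A$ is Mal'cev on every block.
\end{df}

The relation $M$ and the preorder $\sigma(a)\le\sigma(b)$ are first-order definable from each other, so either of them may be used in this definition. In an SMB algebra, $a\sim b$ holds iff $a\cdot b=a$ and $b\cdot a=b$, so $M$ is definable from the operations. Hence an $\omega$-categorical SMB algebra together with finitely many definable subpowers gives a structure with an admissible decomposition.

\begin{exmpl}
Let $A=\Q\times\Z_2$ and let $\sigma$ be the first projection. Call the second coordinate the label. Put $x\cdot y=x$ if $\sigma(x)\le\sigma(y)$, and $x\cdot y=y$ otherwise. With $w=(x\cdot y)\cdot z$, the elements $x\cdot w$, $y\cdot w$ and $z\cdot w$ lie in one block; let $d(x,y,z)$ be obtained by adding their labels. This SMB algebra preserves the relation $\sigma(x)>\min(\sigma(y),\sigma(z))$. For each $c\in\Z_2$ it also preserves the relation
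\[
\begin{gathered}
\sigma(v)\le\sigma(x)=\sigma(y)=\sigma(z),\text{ and}\\
\text{if }\sigma(v)=\sigma(x)\text{, then the labels of }x,y,z\text{ add up to }c.
\end{gathered}
\]
Here the order decides which linear equations are active, and an inconsistent set of equations forces new strict inequalities.
\end{exmpl}

These are our main results.

\begin{thm}\label{tract}
Let $\A$ have an $\omega$-categorical block decomposition. Then $\CSP(\A)$ is in P in each of the following cases:
\begin{enumerate}
\item some polymorphism of $\A$ is Mal'cev on every block;
\item all blocks are finite and some polymorphism of $\A$ is Siggers on every block.
\end{enumerate}
In particular, the CSP of any finite set of definable subpowers of an $\omega$-categorical SMB algebra is in P.
\end{thm}

\begin{thm}\label{dich}
Let $\A$ have an $\omega$-categorical block decomposition with finite blocks. Then $\CSP(\A^\sigma)$ is in P or NP-complete.
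\end{thm}

\begin{thm}\label{struct}
Let $\A$ have an admissible block decomposition. Then $\A^\sigma$, and hence also $\A$, is homomorphically equivalent to a structure which is first-order interpretable in $(\Q;<)$. Moreover, $\CSP(\A^\sigma)$ is in NP.
\end{thm}

Every instance of $\CSP(\A)$ is an instance of $\CSP(\A^\sigma)$, so we will work with $\A^\sigma$. The first lemma shows that no relevant polymorphism is lost.

\begin{lm}\label{push}
The operation $\cdot$ is a polymorphism of $\A^\sigma$. If $t$ is a polymorphism of $\A$ which preserves every block, then some polymorphism of $\A^\sigma$ agrees with $t$ on every block.
\end{lm}

\begin{proof}
Any operation $f$ with $\sigma(f(x_1,\dots,x_n))=\sigma(x_1)\mt\dots\mt\sigma(x_n)$ preserves $M$. This applies to $\cdot$. It also applies to $t(x_1\cdot w,\dots,x_n\cdot w)$, where $w=(\cdots(x_1\cdot x_2)\cdots)\cdot x_n$, because all arguments of $t$ then lie in the block of $w$. If the $x_i$ lie in one block, then $x_i\cdot w=x_i$.
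\end{proof}

Fix an $\omega$-categorical block decomposition of $\A$, let $\B$ be the model-complete core of $\A^\sigma$, and put $G=\Aut\B$. Take homomorphisms $\iota:\B\to\A^\sigma$ and $\eta:\A^\sigma\to\B$. As $\eta\iota$ agrees with automorphisms on finite sets, $\iota$ is an embedding. So we regard $\B$ as a substructure of $\A^\sigma$. The \emph{blocks of $\B$} are the nonempty intersections of $B$ with the blocks of $\A$.

For a finite set $F\subseteq B$, choose $\alpha\in G$ which agrees with $\eta$ on $F$ and put $\rho_F=\alpha^{-1}\eta$. This is a homomorphism $\A^\sigma\to\B$ which fixes $F$ pointwise. It maps each block which meets $F$ into itself, since $\sigma(a)=\sigma(c)$ iff $(a,a,c)\in M$. If $t$ is a polymorphism of $\A^\sigma$, then $\rho_F\circ t$ restricts to a polymorphism of $\B$. In particular, applying $\rho_F$ to $(a,b,a\cdot b)\in M$ gives
\begin{equation}\label{localmeet}
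\sigma(\rho_F(a\cdot b))=\sigma(a)\mt\sigma(b)\qquad\text{for }a,b\in F.
\end{equation}

\begin{lm}\label{core}
The set $S=\sigma(B)$ is a subsemilattice, and $G$ acts on it by automorphisms. For each $n$ there are finitely many orbits on $S^n$, and each of them is closed under coordinatewise meet. If the decomposition is admissible, then the blocks of $\B$ are finite and of bounded size.
\end{lm}

\begin{proof}
By \eqref{localmeet}, $S$ is closed under meets. Since $G$ preserves $M$, it acts on $S$ by automorphisms, and the orbits on $S^n$ are images of orbits on $B^n$.

Let $s=\sigma(a)$ with $a\in B^n$, let $g\in G$, and let $F$ contain the entries of $a$ and $ga$. By Theorem~\ref{omega}(3), the tuple $\rho_F(a\cdot ga)$ is in the orbit of $a$. By \eqref{localmeet}, its image under $\sigma$ is $s\mt gs$. So $s\mt gs$ is in the orbit of $s$.

Suppose that $d$ is a polymorphism which is Mal'cev on every block, and that some block of $\B$ is infinite. By Lemma~\ref{push} we may assume that $d$ preserves $M$. By Ramsey's theorem the block has distinct elements $a_1,a_2,a_3$ such that $(a_1,a_2)$, $(a_1,a_3)$ and $(a_2,a_3)$ lie in one orbit. Applying $\rho_{\{a_2\}}\circ d$ to these three pairs shows that $(a_2,a_2)$ lies in the same orbit, which is impossible. So the blocks of $\B$ are finite in both admissible cases. They fall into finitely many orbits, so their sizes are bounded.
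\end{proof}

\section{Semilattices with closed orbits}

In this section $S$ is a semilattice and $G$ is a group acting on $S$ by automorphisms. We assume only that, for every $n$,
\[
\begin{gathered}
G\text{ has finitely many orbits on }S^n\text{, and}\\
\text{each of these orbits is closed under }\mt.
\end{gathered}
\]
Examples are $(\Q;\min)$ and its finite direct and lexicographic powers, with their natural groups. Our goal is Proposition~\ref{grid}, which says that all orbits of $n$-tuples are represented in a subsemilattice of size polynomial in $n$. The pointwise stabilizer of a set or tuple $Z$ is denoted by $G_Z$.

\subsection{Valuations}

\begin{df}
Let $X$ be either $S$ or an orbit on $S$. A \emph{valuation} on $X$ is a $G$-invariant total preorder on $X$ in which $x\mt x'$ is equivalent to the smaller of $x$ and $x'$, for all $x,x'\in X$. We identify it with the quotient map $\pi$ from $X$ onto a chain. Thus $G$ acts on this chain, $\pi$ is equivariant, and $\pi(x\mt x')=\min(\pi(x),\pi(x'))$.
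\end{df}

There are only finitely many valuations, since each one is a union of orbits of pairs.

\begin{lm}\label{separate}
If $x'\not\le x$ in $S$, then some valuation $\pi$ on $S$ satisfies $\pi(x)<\pi(x')$.
\end{lm}

\begin{proof}
A filter is a nonempty up-set closed under meets. By Zorn's lemma there is a filter $F$ which is maximal among those containing $x'$ but not $x$. We claim that the filters $gF$, $g\in G$, are linearly ordered by inclusion.

Otherwise there are $g\in G$, $z\in F\setminus gF$ and $z'\in gF\setminus F$. By maximality, the filter generated by $F$ and $z'$ contains $x$, so $f_1\mt z'\le x$ for some $f_1\in F$. In the same way, $f_2\mt z\le gx$ for some $f_2\in gF$. Put
\[f=f_1\mt z\mt g^{-1}(f_2\mt z')\in F.\]
Then $f\le f_1\mt z$ and $gf\le f_2\mt z'$, and therefore
\[f\mt gf\le x\mt gx.\]
But the pair $(f\mt gf,\,x\mt gx)$ is in the orbit of $(f,x)$, since this orbit is closed under meets. Hence $f\le x$ and $x\in F$, a contradiction.

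Now declare $z$ to be below $z'$ if every $gF$ which contains $z$ also contains $z'$. This preorder is invariant, and it is total by the claim. It is a valuation because $z\mt z'$ belongs to a filter iff both $z$ and $z'$ do. Finally, $F$ itself shows that $x'$ is not below $x$.
\end{proof}

\begin{cor}\label{breadth}
Two elements of an orbit $X$ which agree under all valuations on $X$ are equal. Moreover, there is a $k$ such that the meet of any nonempty finite subset of $S$ is the meet of at most $k$ of its elements.
\end{cor}

\begin{proof}
The valuations on $S$ separate points and restrict to valuations on $X$. Let $k$ be their number. For each of them, pick an element of the subset with the least value. The meet of the chosen elements has the same values as the meet of the whole subset.
\end{proof}

List all valuations on all orbits on $S$ as
\[\pi_i:X_i\to Y_i\qquad(i=1,\dots,t),\]
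in such a way that, of two valuations on the same orbit, a strictly coarser one always comes earlier. Let $Y_0=\{*\}$ be a one-element chain, and let $Y$ be the disjoint union of $Y_0,\dots,Y_t$. The group $G$ is transitive on each $Y_i$ and has finitely many orbits on each $Y^n$.

If $y$ and $y'$ are tuples from the same orbit on $Y^n$, we write $y\mt y'$ for their coordinatewise minimum. It again lies in that orbit. To see this, discard the entries $*$, lift $y$ to a tuple $x$ over $S$, write $y'=gy$, and observe that $y\mt y'$ is the image of $x\mt gx$.

\subsection{Orbits are determined by pairs}

Fix $i$ and a nonempty tuple $z=(z_1,\dots,z_m)$ over $Y$, and let $\Omega$ be the orbit of $z$.

\begin{lm}\label{convex}
Every orbit of $G_z$ on $Y_i$ is convex.
\end{lm}

\begin{proof}
Let $y<y'<y''$, where $y$ and $y''$ lie in one orbit of $G_z$. Let $O$ be the $G$-orbit of $(y,z)$ and $(y'',z)$, and let $O'$ be that of $(y',z)$. Choose $g\in G$ with $gy'=y$, so that $gy''>y$. Then
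\[(y,z\mt gz)=(y,z)\mt(gy'',gz)\in O,\qquad (y,z\mt gz)=(y',z)\mt(gy',gz)\in O'.\]
Hence $O=O'$, which means that $y'$ is in the $G_z$-orbit of $y$.
\end{proof}

So we can list the finitely many orbits of $G_z$ on $Y_i$ in increasing order as $J_1(z)<\dots<J_p(z)$. We have $J_j(gz)=gJ_j(z)$, and for each $j$ the pairs $(y,z')$ with $z'\in\Omega$ and $y\in J_j(z')$ form a single $G$-orbit. For $2\le j\le p$, consider the up-set
\[U_j(z)=J_j(z)\cup\dots\cup J_p(z).\]

\begin{lm}\label{cuts}
For all $z,z'\in\Omega$ we have $U_j(z\mt z')=U_j(z)\cup U_j(z')$. In particular, $z\le z'$ implies $U_j(z)\supseteq U_j(z')$. Moreover, there is an index $l$ such that $U_j(z)$ is invariant under $G_{z_l}$.
\end{lm}

\begin{proof}
Let $w\in U_j(z)$. Choose $y\in J_j(z)$ with $y\le w$, and any $y'\in J_j(z')$. Then $\min(y,y')\in J_j(z\mt z')$, so $w\in U_j(z\mt z')$. The case $w\in U_j(z')$ is symmetric.

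Now let $w\notin U_j(z)\cup U_j(z')$. Choose $y\in J_{j-1}(z)$ and $y'\in J_{j-1}(z')$ with $y,y'\ge w$. Then $w\le\min(y,y')\in J_{j-1}(z\mt z')$, so $w\notin U_j(z\mt z')$. This proves the equality.

Write $U=U_j(z)$, and suppose that for each $l$ some $g_l\in G_{z_l}$ moves $U$. The up-sets of a chain are linearly ordered by inclusion. Hence, replacing $g_l$ by its inverse if necessary, we may assume $g_lU\subsetneq U$. Put $z^*=g_1z\mt\dots\mt g_mz\in\Omega$. The $l$th entry of $g_lz$ is $z_l$, so $z^*\le z$ and $U_j(z^*)\supseteq U$. On the other hand, $U_j(z^*)=g_1U\cup\dots\cup g_mU$ is one of the sets $g_lU$, and so it is a proper subset of $U$. This is a contradiction.
\end{proof}

\begin{cor}\label{binary}
Let $Z\subseteq Y$ be finite and nonempty. The $G_Z$-orbit of $y\in Y_i$ is the intersection of its $G_z$-orbits, $z\in Z$. Consequently, two tuples $(y_1,\dots,y_n)$ and $(w_1,\dots,w_n)$ over $Y$ are in the same $G$-orbit whenever $(y_a,y_c)$ and $(w_a,w_c)$ are in the same $G$-orbit for all $a,c\in[n]$.
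\end{cor}

\begin{proof}
Two points in different $G_Z$-orbits are separated by one of the sets $U_j$, and this set is invariant under $G_z$ for some $z\in Z$. This gives the first statement. The second follows by induction on $n$: move $y_1,\dots,y_{n-1}$ onto $w_1,\dots,w_{n-1}$, and apply the first statement with $Z=\{*,w_1,\dots,w_{n-1}\}$.
\end{proof}

It remains to understand pairs of points from one chain. If $\pi_{i'}$ is a valuation on $X_i$ which is strictly coarser than $\pi_i$, then each $y=\pi_i(x)$ has a well-defined image $\pi_{i'}(x)\in Y_{i'}$. We call these images the \emph{coarsenings} of $y$.

\begin{lm}\label{pairs}
Let $y<y'$ and $w<w'$ in $Y_i$, and let $Z\subseteq Y$ be a finite set which contains all coarsenings of $y$. Suppose that $w\in G_Zy$ and $w'\in G_Zy'$. Then $(y,y')$ and $(w,w')$ are in the same $G$-orbit.
\end{lm}

\begin{proof}
After applying an element of $G_Z$ to $(w,w')$, we may assume $w=y$. Suppose that $y'$ and $w'$ lie in different orbits of $G_y$, say $y<y'<w'$. For some $j$, the set $U_j(y)$ contains $w'$ but not $y'$. Write $U(v)=U_j(v)$ for $v\in Y_i$. The map $U$ is equivariant, and by Lemma~\ref{cuts}, $v\le v'$ implies $U(v)\supseteq U(v')$.

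Assume first that $U$ is not injective. Its kernel is an invariant equivalence relation with convex classes, so it defines a valuation strictly coarser than $\pi_i$. Thus $U(y)$ depends only on a coarsening of $y$, and so it is invariant under $G_Z$. This contradicts $w'\in G_Zy'$.

Assume now that $U$ is injective. We construct $v_0<v_1<\cdots$ with $v_{n+1}\notin U(v_n)$. Start with $v_0=y$ and $v_1=y'$. Given $v_n<v_{n+1}$, choose
\[v_{n+2}\in U(v_n)\setminus U(v_{n+1}).\]
Then $v_{n+2}>v_{n+1}$, because $U(v_n)$ is an up-set which omits $v_{n+1}$.

Consider the $G$-invariant digraph on $Y_i$ with an edge $v\to v'$ whenever $v'\notin U(v)$. Every $v_n$ is reachable from $v_0$. If $v\le v_n$ and $v\to v'$, then $v'<v_{n+2}$, because $v_{n+2}\in U(v_n)\subseteq U(v)$. Hence the distance from $v_0$ to $v_{2n}$ is at least $n$. So infinitely many distances occur, which is impossible since $G$ has finitely many orbits of pairs.
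\end{proof}

\subsection{Grids}

\begin{prp}\label{grid}
There are a finite set $\Lambda$ and an integer $\delta\ge1$ with the following property. For every $N$ there is a map $u:\Lambda\times[N]^\delta\to S$ such that, for each nonempty $I\subseteq[N]$,
\begin{enumerate}
\item $S_I=u(\Lambda\times I^\delta)$ is a subsemilattice of $S$, and
\item for $n\le|I|$, every orbit on $S^n$ contains a tuple with all entries in $S_I$.
\end{enumerate}
\end{prp}

\begin{proof}
By a \emph{grid} we mean a map defined on a set $\Lambda'\times[N]^{\delta'}$, where the finite set $\Lambda'$ and the number $\delta'$ do not depend on $N$. Its arguments are \emph{names}, its values are \emph{points}, and its \emph{$I$-part} is the image of $\Lambda'\times I^{\delta'}$. Since superfluous indices can be ignored, a union of two grids is a grid.

We define grids $\Gamma_i$ with points in $Y_0\cup\dots\cup Y_i$. The only point of $\Gamma_0$ is $*$. Suppose that $\Gamma_{i-1}$ is defined, and let $\Gamma$ be its finite set of points. For each $z\in\Gamma$ and each orbit $J$ of $G_z$ on $Y_i$, let $K(z,J)$ be the lowest orbit of $G_\Gamma$ inside $J$. It exists by Lemma~\ref{convex}. An orbit on a chain is either a singleton or has no least element. Choose points
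\[c(z,J,1)\le\dots\le c(z,J,N)\]
in $K(z,J)$, which are distinct unless $K(z,J)$ is a singleton. We obtain $\Gamma_i$ by adding these points to $\Gamma_{i-1}$. A name of $c(z,J,q)$ consists of a name of $z$, the position of $J$ among the orbits of $G_z$, and the index $q$. The number of these orbits is bounded independently of $z$ and $N$, so this is a grid. Names with an impossible position denote $*$.

Let $s\in S^n$ with $n\le|I|$.

\smallskip
\emph{Claim.} For each $i\le t$ there is a tuple $s'$ in the orbit of $s$ such that $\pi_{i'}(s'_l)$ is in the $I$-part of $\Gamma_i$ whenever $1\le i'\le i$ and $s'_l\in X_{i'}$.

\smallskip
\emph{Proof of Claim.} We use induction, the case $i=0$ being trivial. Assume that $s$ itself satisfies the claim for $i-1$. Let $Z$ consist of $*$ and all points $\pi_{i'}(s_l)$ with $i'<i$ and $s_l\in X_{i'}$. Then $Z$ lies in the $I$-part of $\Gamma_{i-1}$. Let $y_1<\dots<y_m$ be the distinct points $\pi_i(s_l)$ with $s_l\in X_i$. By the order in which the valuations were listed, $Z$ contains all their coarsenings. As $m\le n$, we can choose $q_1<\dots<q_m$ in $I$.

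Consider an orbit $L$ of $G_Z$ on $Y_i$. By Corollary~\ref{binary} it is an intersection of finitely many convex sets, namely one orbit of $G_z$ for each $z\in Z$. Among these choose one, say the orbit $J$ of $G_z$, which generates the smallest up-set. Then $L$ is an initial segment of $J$. Since $Z\subseteq\Gamma$, the set $L$ is a union of orbits of $G_\Gamma$, so $K(z,J)$ is an initial segment of $L$. For every $y_a\in L$ put
\[w_a=c(z,J,q_a).\]
This point lies in $L$ and in the $I$-part of $\Gamma_i$.

We have $w_1<\dots<w_m$. For points in different orbits $L$ this follows from convexity. If $L$ contains two of the points $y_a$, then $L$ has no least element, so neither has $K(z,J)$, and the points $c(z,J,q)$ are distinct.

By Lemma~\ref{pairs}, the pairs $(y_a,y_c)$ and $(w_a,w_c)$ are in the same orbit for all $a<c$. The same is true of $(z,y_a)$ and $(z,w_a)$ for all $z\in Z$. By Corollary~\ref{binary}, some $g\in G_Z$ sends each $y_a$ to $w_a$. The tuple $s'=gs$ proves the claim.

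\smallskip
Next we define a grid $\Delta$ in $S$. A name consists of an orbit $X$ together with a name from $\Gamma_t$ for each valuation on $X$. It denotes the element of $X$ which has the named values, if there is one, and some fixed element of $S$ otherwise. This is unambiguous by Corollary~\ref{breadth}. By the Claim for $i=t$, the $I$-part of $\Delta$ satisfies (2).

Finally, let $k$ be as in Corollary~\ref{breadth}, and let $u$ be the grid which sends $k$ names from $\Delta$ to the meet of the points they denote. Then $S_I$ is the subsemilattice generated by the $I$-part of $\Delta$.
\end{proof}

The lexicographic grids which arise here are reminiscent of the progress measures of parity games \cite{Jur}. Colcombet, Doumane and Kuperberg \cite{CDK} pass from a finiteness assumption to a bounded parity condition in a different setting; we do not use their result.

\section{Samples and interpretability}

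We return to the core $\B$ of a structure with an admissible decomposition. Proposition~\ref{grid} provides small substructures of $\B$, but it does not tell us how to compute them. For this we use Ramsey's theorem in the manner of Ehrenfeucht and Mostowski.

\begin{prp}\label{sample}
There are finite substructures $\B_1,\B_2,\dots$ of $\B$ such that
\begin{enumerate}
\item $B_n=B\cap\sigma^{-1}(S_n)$ for a subsemilattice $S_n$ of $S$,
\item every orbit of $G$ on $B^n$ contains a tuple with all entries in $B_n$, and
\item an isomorphic copy of $\B_n$ can be computed in time polynomial in $n$.
\end{enumerate}
Moreover, $\B$ is homomorphically equivalent to a structure interpretable in $(\Q;<)$.
\end{prp}

\begin{proof}
By Lemma~\ref{core}, Proposition~\ref{grid} applies to $S$ and $G$, and the blocks of $\B$ have at most $b$ elements for some $b$. For each $s\in S$ fix a map $e_s$ from $[b]$ onto the block of $\B$ over $s$. Given $N$, take $u$ from Proposition~\ref{grid} and define
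\[v:\Lambda\times[N]^\delta\times[b]\to B,\qquad v(\lambda,q,j)=e_{u(\lambda,q)}(j).\]
Count equality among the relations of $\B$, and let $r$ bound the arities. For $I\subseteq[N]$, let $\D_I$ be the structure on $\Lambda\times I^\delta\times[b]$ whose relations are the preimages under $v$ of those of $\B$. The increasing bijection $I\to[|I|]$ turns $\D_I$ into a structure on $\Lambda\times[|I|]^\delta\times[b]$, which we call the \emph{color} of $I$.

The number of possible colors of sets of size at most $r\delta$ is finite and does not depend on $N$. By Ramsey's theorem, for every $n\ge r\delta$ there are an $N$ and an $n$-element set $I_n\subseteq[N]$ such that the color of a subset of $I_n$ of size at most $r\delta$ depends only on its size. One assignment of colors to the sizes $1,\dots,r\delta$ occurs for infinitely many $n$. Passing to subsets, we may assume that the sets $I_n$ are defined for all $n\ge1$ and that they all follow this assignment.

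A tuple of at most $r$ elements of $\D_{I_n}$ involves at most $r\delta$ indices. Therefore its membership in a relation depends only on its components in $\Lambda$ and $[b]$ and on the order type of its indices. This dependence is given by a single finite table, which is the same for all $n$. From the table we can write down a copy of $\D_{I_n}$ in polynomial time.

Let $\B_n$ be the substructure of $\B$ on the image of $\D_{I_n}$ under $v$. A copy of it is obtained by factoring $\D_{I_n}$ by the preimage of equality, which proves (3). Statement (1) holds with $S_n=S_{I_n}$. For (2), given $a\in B^n$, choose $g\in G$ such that the entries of $g\sigma(a)$ are in $S_n$. Then the entries of $ga$ are in $B_n$.

The same table defines a structure $\D$ on $\Lambda\times\Q^\delta\times[b]$ in the signature of $\B$, and $\D$ is interpretable in $(\Q;<)$. Each finite substructure of $\D$ embeds into some $\D_{I_n}$, so it maps to $\B$. Each finite substructure of $\B$ embeds into some $\B_n$, so it maps to $\D$ by a choice of preimages under $v$. Both structures are $\omega$-categorical, so they are homomorphically equivalent by Theorem~\ref{omega}(1).
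\end{proof}

\subsection*{Proof of Theorem~\ref{struct}}
The structures $\A^\sigma$ and $\B$ are homomorphically equivalent, so the first statement follows from Proposition~\ref{sample}. By part (2) of that proposition, an instance with $n$ variables has a solution in $\B$ iff it has one in $\B_n$. By part (3), such a solution can be guessed and verified in polynomial time.\qed

\section{Consistent maps and the proof of tractability}

The samples are finite, but they grow with the instance. The running times of the algorithms in \cite{BuSMB,SMB2,Zhuniv} have exponents which depend on the size of the domain, so we cannot apply them directly. What stays bounded is the size of the blocks, and we show that this is enough.

The idea of searching for maps which preserve all constraints, by solving an auxiliary instance, is Mar\'oti's (see Section 4 of \cite{SMB2}). In \cite{Zhuniv} there is also a general inductive reduction to supernilpotent algebras, which may give another proof of the next theorem. We need only Theorem~\ref{zhuk}.

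\begin{thm}\label{finite}
For all $b$ and $r$ there is an $\ell$ with the following property. Let $\C$ be a finite structure with relations of arity at most $r$, and with a block decomposition whose blocks have at most $b$ elements. Suppose that each block $K$ carries a Siggers operation $s_K$ such that, for every relation $R$ of $\C$ and all blocks $K_1,\dots,K_j$, the set $R\cap(K_1\times\dots\times K_j)$ is a subuniverse of $\prod_i(K_i;s_{K_i})$. Then every instance of $\CSP(\C)$ which has an $(\ell+1)$-family has a solution.
\end{thm}

\begin{proof}
We may assume $r\ge2$. There are finitely many algebras $([j];s)$ with $j\le b$ and $s$ Siggers. Let $\F$ be the structure on their disjoint union whose relations are all subuniverses of products of at most $r$ of them. Define $s$ on $F$ by using the given operation when all arguments come from one algebra, and by a fixed constant otherwise. The two sides of the Siggers identity involve the same elements, so this is a Siggers polymorphism of $\F$. Choose $\ell\ge r$ by Theorem~\ref{zhuk} for $\F$.

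Let $P$ be an instance of $\CSP(\C)$ with variable set $V$, and let $\HH$ be its largest $(\ell+1)$-family.

\smallskip
{\bf Claim 1.} If $h,h'\in\HH$ have the same domain, then $h\cdot h'\in\HH$.

\emph{Proof of Claim 1.} The set $\HH'$ of all such products consists of partial solutions and is closed under restrictions. Let $\mu$ and $\mu'$ vanish outside $\HH$ and be concentrated at $h$ and $h'$, respectively. Put
\[\nu_W(g)=\sum_{g_1\cdot g_2=g}\mu_W(g_1)\,\mu'_W(g_2).\]
Restriction commutes with $\cdot$, so $\nu$ is an $(\ell+1)$-weighting. It is concentrated at $h\cdot h'$ and vanishes outside $\HH'$. Thus $\HH'$ is an $(\ell+1)$-family, and $\HH'\subseteq\HH$.

\smallskip
For $y\in V$ let $L_y=\{a:\{y\mapsto a\}\in\HH\}$. By Claim 1, $\sigma(L_y)$ is a finite subsemilattice, so it has a least element. Let $K_y$ be the block of $\C$ over that element. Thus $L_y\cap K_y\ne\emptyset$, and
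\begin{equation}\label{absorb}
a\cdot c\in K_y\qquad\text{for all }a\in L_y\text{ and }c\in K_y.
\end{equation}
For a constraint $(W,R)$, put $R^0=R\cap\prod_{y\in W}K_y$. This set is nonempty. Indeed, the members of $\HH$ with domain $W$ belong to $R$ and take every value in $L_y$ at each $y\in W$. So their product, in any order, belongs to $R^0$.

Call a collection of maps $\Phi_y:K_y\to K_y$, $y\in V$, \emph{consistent} if, applied coordinatewise, it maps $R^0$ into $R^0$ for every constraint.

\smallskip
{\bf Claim 2.} For each $x\in V$ there is a consistent collection in which $\Phi_x$ is constant.

\emph{Proof of Claim 2.} Form an instance $Q$ with the variables $(y,c)$, where $y\in V$ and $c\in K_y$. The variable $(y,c)$ ranges over $K_y$. For every constraint $(W,R)$ of $P$ and every $f\in R^0$, impose the relation $R^0$ on the variables $(y,f(y))$, $y\in W$. In addition, require all the variables $(x,c)$, $c\in K_x$, to be equal. The solutions of $Q$ are exactly the collections we want. After identifying each algebra $(K_y;s_{K_y})$ with one of those which make up $\F$, we can regard $Q$ as an instance of $\CSP(\F)$. So it suffices to find an $\ell$-family for $Q$.

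Fix $a\in L_x\cap K_x$, and take the $\ell$-family $\HH_{x,a}$ from Lemma~\ref{condition}. Let $T$ be a set of at most $\ell$ variables of $Q$, and let $\overline T\subseteq V$ be the set of their first components. For $h\in\HH_{x,a}$ with domain $\overline T$, define
\[h^T(y,c)=h(y)\cdot c\qquad\text{for }(y,c)\in T.\]
By \eqref{absorb}, this value lies in $K_y$. If $T$ contains the scope of the constraint which comes from $(W,R)$ and $f$, then $W\subseteq\overline T$ and $h|_W\in R$, so $h|_W\cdot f\in R^0$. Also, $h^T(x,c)=a\cdot c=a$ whenever $(x,c)\in T$, since $a$ and $c$ lie in one block. Hence $h^T$ is a partial solution of $Q$.

The map $h\mapsto h^T$ commutes with restrictions. Therefore, if $\mu$ is an $\ell$-weighting which vanishes outside $\HH_{x,a}$, then
\[\nu_T(g)=\sum_{h^T=g}\mu_{\overline T}(h)\]
is an $\ell$-weighting for $Q$ which is supported on maps of the form $h^T$. If $\mu$ is concentrated at $h$, then $\nu$ is concentrated at $h^T$. So the maps $h^T$ form an $\ell$-family, and Claim 2 follows.

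\smallskip
Compose the collections given by Claim 2 for all $x\in V$. The result is consistent, and each of its maps is constant, because one of the factors is. Since every $R^0$ is nonempty, these constants satisfy all constraints of $P$.
\end{proof}

Now let $\B$ and $\B_n$ be as in Section 5.

\begin{prp}\label{criterion}
Suppose that for every $n$ some polymorphism of $\B$ is Siggers on all blocks of $\B$ contained in $B_n$. Then $\CSP(\B)$ is in P.
\end{prp}

\begin{proof}
Put $F=B_n$. By \eqref{localmeet} and Proposition~\ref{sample}(1), the operation $\rho_F(a\cdot b)$ restricts to a polymorphism of $\B_n$. It is the first projection on each block, since $\rho_F$ fixes $B_n$. So $\B_n$ has a block decomposition. The restrictions of the assumed polymorphism to the blocks are operations $s_K$ as required in Theorem~\ref{finite}. The bounds $b$ and $r$ do not depend on $n$, so neither does $\ell$.

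On an instance with $n$ variables, the algorithm performs the following steps.
\begin{enumerate}
\item[{\bf Step 1.}] Compute a copy of $\B_n$.
\item[{\bf Step 2.}] Regard the input as an instance of $\CSP(\B_n)$, and accept iff it has an $(\ell+1)$-family.
\end{enumerate}
Both steps take polynomial time. By Theorem~\ref{finite}, the algorithm accepts iff there is a solution in $\B_n$. By Proposition~\ref{sample}(2), this happens iff there is a solution in $\B$.
\end{proof}

Note that the algorithm never evaluates a polymorphism.

\subsection*{Proof of Theorem~\ref{tract}}
In both cases the decomposition is admissible. In both cases $\A$ has a polymorphism $s$ which is Siggers on every block; in case (1) take $s=d(x_3,x_1,x_4)$. By Lemma~\ref{push} we may assume that $s$ is a polymorphism of $\A^\sigma$. With $F=B_n$, the polymorphism $\rho_F\circ s$ of $\B$ preserves each block contained in $B_n$ and is Siggers on it. By Proposition~\ref{criterion}, $\CSP(\B)=\CSP(\A^\sigma)$ is in P, and hence so is $\CSP(\A)$.\qed

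\subsection*{Proof of Theorem~\ref{dich}}
The problem $\CSP(\A^\sigma)=\CSP(\B)$ is in NP by Theorem~\ref{struct}. If the hypothesis of Proposition~\ref{criterion} holds, then it is in P. Suppose that the hypothesis fails for $n$, and let $K_1,\dots,K_m$ be the blocks contained in $B_n$.

Let $\B'$ be the expansion of $\B$ by the relations $\{a\}$, $a\in B_n$. The polymorphisms of $\B'$ preserve $M$ and are idempotent on $B_n$, so they preserve each $K_i$. Acting coordinatewise, they make $K_1\times\dots\times K_m$ into a finite idempotent algebra, which has no Siggers term operation by the choice of $n$. By Theorem~\ref{taylor}, it has a subuniverse $E$ with a congruence that has two classes, $E_0$ and $E_1$, modulo which all operations are projections. Consequently the relation
\[\{(x,y,z)\in E^3:\text{exactly one of }x,y,z\text{ lies in }E_1\},\]
viewed as a $3m$-ary relation on $B$, is preserved by all polymorphisms of $\B'$. Positive 1-in-3 satisfiability reduces to the CSP of this relation, by replacing each Boolean variable with an $m$-tuple of variables. By Theorem~\ref{omega}(2) and (3), $\CSP(\B)$ is NP-hard.\qed

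\section{Concluding remarks}

We have shown that the tractability of SMB algebras does not depend on their finiteness. Some hypothesis is needed in its place, because there are undecidable templates on the natural numbers which are preserved by $\min$ \cite{BMT}. In our proof, $\omega$-categoricity gives the core and bounds the number of valuations. For the second purpose the semilattice order has to be a part of the $\omega$-categorical structure. This leads to the first problem, which contains the conjecture of \cite{BMT}.

\begin{prb}
Does Theorem~\ref{tract} hold if $\A$, rather than $\A^\sigma$, is assumed to be $\omega$-categorical?
\end{prb}

In the finite case, SMB algebras were the last step before the Dichotomy Theorem. We do not know whether the same step can be taken here. The main obstacle is Lemma~\ref{separate}, where the valuations are obtained from filters, and we have no substitute for filters in a general Taylor algebra.

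\begin{prb}
Is the CSP of every finite set of definable subpowers of an $\omega$-categorical idempotent Taylor algebra in P? Is every such template homomorphically equivalent to a structure interpretable in $(\Q;<)$?
\end{prb}

\begin{thebibliography}{99}

\bibitem{cores} Bodirsky, M.: Cores of countably categorical structures. Log. Methods Comput. Sci. {\bf 3}(1) (2007)

\bibitem{book} Bodirsky, M.: Complexity of Infinite-Domain Constraint Satisfaction. Lecture Notes in Logic, vol. 52. Cambridge University Press (2021)

\bibitem{BD} Bodirsky, M., Dalmau, V.: Datalog and constraint satisfaction with infinite templates. J. Comput. System Sci. {\bf 79}, 79--100 (2013)

\bibitem{BG} Bodirsky, M., Grohe, M.: Non-dichotomies in constraint satisfaction complexity. In: Proc. ICALP 2008, pp. 184--196

\bibitem{BGr} Bodirsky, M., Grzywaczyk, P. A.: Finite-on-top-of-temporal CSPs in fixed-point logic. arXiv:2610.18287 (2026)

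\bibitem{BK} Bodirsky, M., K\'ara, J.: The complexity of temporal constraint satisfaction problems. J. ACM {\bf 57}(2) (2010)

\bibitem{BMT} Bodirsky, M., Macpherson, H. D., Thapper, J.: Constraint satisfaction tractability from semi-lattice operations on infinite sets. ACM Trans. Comput. Log. {\bf 14}(4) (2013). arXiv:1111.6616

\bibitem{BN} Bodirsky, M., Ne\v set\v ril, J.: Constraint satisfaction with countable homogeneous templates. J. Logic Comput. {\bf 16}, 359--373 (2006)

\bibitem{Budich} Bulatov, A.: A dichotomy theorem for nonuniform CSPs. In: Proc. FOCS 2017, pp. 319--330

\bibitem{BuSMB} Bulatov, A.: Constraint satisfaction problems over semilattice block Mal'tsev algebras. Inform. and Comput. {\bf 268}, 104437 (2019)

\bibitem{BJK} Bulatov, A., Jeavons, P., Krokhin, A.: Classifying the complexity of constraints using finite algebras. SIAM J. Comput. {\bf 34}, 720--742 (2005)

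\bibitem{CDK} Colcombet, T., Doumane, A., Kuperberg, D.: Tree algebras and bisimulation-invariant MSO on finite graphs. In: Proc. ICALP 2025. arXiv:2407.12677

\bibitem{FV} Feder, T., Vardi, M. Y.: The computational structure of monotone monadic SNP and constraint satisfaction. SIAM J. Comput. {\bf 28}, 57--104 (1999)

\bibitem{monsters} Gillibert, P., Jonu\v sas, J., Kompatscher, M., Mottet, A., Pinsker, M.: When symmetries are not enough: a hierarchy of hard constraint satisfaction problems. SIAM J. Comput. {\bf 51}, 175--213 (2022)

\bibitem{Jur} Jurdzi\'nski, M.: Small progress measures for solving parity games. In: Proc. STACS 2000, pp. 290--301

\bibitem{KMM} Kearnes, K., Markovi\'c, P., McKenzie, R.: Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties. Algebra Universalis {\bf 72}, 91--100 (2014)

\bibitem{SMB2} Markovi\'c, P., Mar\'oti, M., McKenzie, R., Proki\'c, A.: SMB algebras II: On the Constraint Satisfaction Problem over semilattices of Mal'cev blocks. arXiv:2604.05161 (2026)

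\bibitem{MM} Mar\'oti, M., McKenzie, R.: Existence theorems for weakly symmetric operations. Algebra Universalis {\bf 59}, 463--489 (2008)

\bibitem{OC} \'O Conghaile, A.: Cohomology in constraint satisfaction and structure isomorphism. In: Proc. MFCS 2022

\bibitem{Zhdich} Zhuk, D.: A proof of the CSP dichotomy conjecture. J. ACM {\bf 67}(5) (2020)

\bibitem{Zhuniv} Zhuk, D.: Universal algorithms for the Constraint Satisfaction Problem. arXiv:2612.39321 (2026)

\end{thebibliography}
\end{document}
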